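\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.85in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{obs}[lem]{Observation}
\newtheorem{defin}[lem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}

\title{Generic Divergence and Universality\\ of the Quantile Admission Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
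\maketitle

\begin{abstract}
In the admission process of Alon, Feldman, Mansour, Oren and Tennenholtz, two random candidates apply to a club in every round. Each member supports the one whose opinion is nearer to his own, and admission requires an $r$-fraction of the votes. Feldheim and Feldheim proved that on the half-line, under the veto of a founder at the endpoint, the empirical distribution of the club converges for every population. They asked whether this remains true in $\R^d$, and whether it remains true without the veto.

We show that it fails generically. For every $d\ge2$, under simple majority, and under every quota $r>\frac12$ with or without a veto, the club diverges with positive probability for an open dense set of populations. The same holds on the line for $r>\frac12$ without a veto. Moreover, for $d\ge 2$ a generic population is \emph{universal}: its club can follow every flow, of every dimension, to any precision and for all time. We also exhibit a planar population for which majority admission diverges almost surely, and prove that it converges for the standard Gaussian population in every dimension $d\ge2$.
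\end{abstract}

\section{Introduction}

Fix a probability measure $\mu$ on $\R^d$, called the \emph{population}, and a \emph{quota} $r\in[\frac12,1)$. The model may also have a \emph{founder} $o\in\R^d$, who holds a veto. A \emph{club} is a finite multiset of points of $\R^d$, initially empty. In each round two independent $\mu$-distributed candidates apply. A candidate $x$ \emph{qualifies} against his rival $y$ if at least an $r$-fraction of the members $s$ satisfy $|s-x|\le|s-y|$ and, when there is a founder, $|o-x|\le|o-y|$. If exactly one candidate qualifies he joins the club, if both do then a fair coin chooses between them, and otherwise the club is unchanged.

We consider two kinds of rules: \emph{majority}, where $r=\frac12$ and there is no founder, and \emph{supermajority}, where $r>\frac12$ and there may or may not be a founder. Let $\nu_n$ be the empirical distribution of the first $n$ members. We say that the club \emph{diverges} if it admits infinitely many members and $\nu_n$ has no weak limit.

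These processes were introduced by Alon, Feldman, Mansour, Oren and Tennenholtz \cite{social}, who proved convergence under majority and under veto rules for the uniform population on $[0,1]$. Feldheim and Feldheim \cite{FF} showed that with a founder at $0$ the club converges almost surely for \emph{every} population on $\R_+$. They asked whether the same holds in $\R^d$ \cite[Problem 1]{FF}, and whether it holds without the veto \cite[Problem 2]{FF}.

Here we answer both questions in the negative, and show that the failure is typical. Every population can be perturbed so that its club may oscillate forever, and the oscillation survives all sufficiently small further perturbations. From dimension two onwards, oscillation can be replaced by any prescribed dynamics.

\subsection{Results}

Let $\cP$ be the space of probability measures on $\R^d$ with the weak topology.

\begin{thm}\label{thm: generic}
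Consider majority or any supermajority rule in dimension $d\ge2$, or any supermajority rule without a founder in dimension $d=1$. Then there is an open dense set of populations in $\cP$ for which the club diverges with positive probability.
\end{thm}

To describe what the club may do instead of converging, let $D_k$ be the closed unit ball of $\R^k$. A \emph{field} is a continuous map $V:D_k\to\R^k$ with $V(z)\cdot z<0$ whenever $|z|=1$. An \emph{$\ep$-solution} of $V$ is a Lipschitz curve $\zeta:[0,\infty)\to D_k$ with $|\zeta'-V(\zeta)|\le\ep$ almost everywhere.

We say that $\mu$ \emph{$\ep$-simulates} $V$ if there are a bounded continuous $f:\R^d\to\R^k$ and a constant $c>0$ with the following property. For every $z\in D_k$, with positive probability the club grows forever and there are $n_0$ and an $\ep$-solution $\zeta$ with $\zeta(0)=z$ such that
\[
\Big|\int f\,d\nu_n-\zeta\big(c\log(n/n_0)\big)\Big|\le\ep\qquad\text{for all }n\ge n_0.
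\]
A population is \emph{universal} if it $\ep$-simulates every field, for every $k$ and every $\ep>0$. The next theorem is the main result of the paper.

\begin{thm}\label{thm: universal}
Let $d\ge2$ and consider majority or any supermajority rule. For every field $V$ and $\ep>0$, the populations which $\ep$-simulate $V$ contain an open dense subset of $\cP$. The universal populations contain a dense $G_\delta$ subset of $\cP$.
\end{thm}

In these theorems genericity is topological, and both the probability of the behaviour and its amplitude may be small. The next two results show that the probability of divergence can be one, and that it can be zero.

\begin{thm}\label{thm: as}
There is a finitely supported population in $\R^2$ whose club diverges almost surely under majority.
\end{thm}

\begin{thm}\label{thm: gauss}
Let $d\ge2$ and let $\mu$ be the standard Gaussian measure on $\R^d$. Under majority, $\nu_n$ converges almost surely to the law of the shorter of two independent $\mu$-distributed vectors.
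\end{thm}

\subsection{Examples}

{\bf Smooth populations.} Finite mixtures of Gaussians are dense in $\cP$. By Theorem~\ref{thm: generic}, every population is a limit of such mixtures whose clubs diverge with positive probability. Thus even a positive analytic density with Gaussian tails does not guarantee convergence.

\medskip
{\bf The planar Gaussian.} For $d=2$ the squared length of a standard Gaussian vector is exponential, so the limit in Theorem~\ref{thm: gauss} is Gaussian with half the variance of the population.

\medskip
{\bf Chaotic clubs.} Every smooth flow on a closed manifold is the restriction of a field to an attracting submanifold of some $D_k$. Theorem~\ref{thm: universal} therefore applies to rotations of tori of any dimension and to geodesic flows of hyperbolic surfaces, all with one population in the plane.

\subsection{Background and motivation}

\textbf{Sociological interest.} For a fixed electorate there is a classical contrast between one issue and several. On the line the opinion of the median voter is unbeaten \cite{Black}. In higher dimension an unbeaten opinion typically does not exist \cite{Plott,Schofield}, and someone who controls the agenda can lead the majority anywhere \cite{McK}. In the admission process nobody controls the agenda, and the influence of a single newcomer tends to zero, so one might expect such cycles to average out. Our results show that they need not. The earlier work on multidimensional admission known to us is that of Suzuki and Vetta \cite{SV}, who estimate the size of the club under unanimity in the disc and in the square.

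\medskip
\textbf{Mathematical interest.} The admission process is a stochastic approximation scheme whose drift is in general discontinuous. The closest non-convergence result we know of is due to Laslier and Laslier \cite{LL}, who show that an urn reinforced by pairwise comparisons can cycle. There the comparisons are fixed and the competitors are drawn from the urn, whereas here the competitors are i.i.d.\ and the comparisons evolve.

Several of our ingredients come from other subjects. Realising arbitrary dynamics within a restricted class of systems goes back at least to Smale \cite{Smale}, and generic universality was found for diffeomorphisms by Bonatti and D\'iaz \cite{BD}. Proposition~\ref{prop: circuit} is a sign-constrained variant of the approximation of flows by recurrent neural networks \cite{Cyb,FN}. Lemma~\ref{lem: avg} is a form of the principle that attainable attractors are reached with positive probability \cite{Benaim}. The oscillators of Section~\ref{sec: special} are threshold networks of the kind studied in \cite{GP}, and their Lyapunov functions are modelled on those for best-response dynamics \cite{BHH}. The new part is the construction of such networks out of Euclidean elections, inside an arbitrary population.

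\subsection{Outline and highlights}

Suppose that a half-space $H$ contains almost exactly an $r$-fraction of the club. An election between two mirror images in $\partial H$ then acts as a threshold gate. It tests the sign of a small imbalance, and its outcome alters the imbalance of other half-spaces. Arranging the half-spaces in two or three pencils, we connect these gates into a network that follows a given field.

The difficulty is that the two candidates are independent. Every point added to the population must run against every other point, and nearly all elections are held within the given population, over which we have no control. To silence these elections we add \emph{juries}. A jury is a small group of voters placed very far out at two opposite ends of a hyperplane. It votes as we wish on that hyperplane and splits evenly on all the others. Its share of the club is predictable, since everyone in the bulk agrees on how to rank distant candidates. Juries allow us to turn a possibly unstable equilibrium of the given population into one at which only the gates respond to changes in the club.

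Section~\ref{sec: reduce} reduces Theorem~\ref{thm: universal}, and Theorem~\ref{thm: generic} for $d\ge2$, to statements which are proved in Sections~\ref{sec: prelim} and~\ref{sec: lems}. Section~\ref{sec: special} treats the line and proves Theorems~\ref{thm: as} and~\ref{thm: gauss}.

\subsection{Open Problems}

\begin{problem}
For $d\ge2$, does the club of a generic population diverge almost surely?
\end{problem}

\begin{problem}
Does majority admission converge for every log-concave population in $\R^d$?
\end{problem}

\section{From clubs to circuits}\label{sec: reduce}

\subsection{Notation}

Put $\chi=1$ under majority and $\chi=0$ under supermajority. Write $\clip(t)=\max(-1,\min(1,t))$. Let $H(x,y)$ be the open half-space of points nearer to $x$ than to $y$; its boundary is the \emph{bisector} of $x$ and $y$. For a signed measure $\xi$ we write $\xi(1)$ for its total mass and $\|\xi\|$ for its total variation norm. The \emph{margin} of a set $H$ is
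\[
\D(\xi,H)=\xi(H)-r\,\xi(1).
\]

Our constructions use finitely many points, called \emph{sites}. Each site $x$ has a \emph{cell} $C_x$, which is a small open ball at or near $x$, and the cells have disjoint closures. The \emph{profile} of a probability measure is obtained by moving the mass of each cell to its site, and the remaining \emph{stray} mass to an extra point that belongs to no half-space. Once cells are specified, norms and margins always refer to profiles.

Let $\cF_n$ be the history up to the admission of the $n$-th member, and let $P_n$ be the conditional law of the next member. A profile $\xi$ is \emph{reachable} if for every $\beta>0$ we have $\Pro(\|\nu_n-\xi\|\le\beta)>0$ for all large $n$.

\subsection{Reduction of Theorems~\ref{thm: generic} and~\ref{thm: universal}}

\begin{defin}[Circuit]
A \emph{circuit} consists of a finite set $I$ of \emph{units}, a matrix $W\in\R^{I\times I}$ and a vector $b\in\R^I$, subject to the following condition.
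\begin{itemize}
\item Under majority, $I$ is divided into three classes $I_j$, $j\in\Z_3$. All $W_{ii'}\le0$, and $W_{ii'}=0$ unless $i'\in I_{j-1}$ and $i\in I_j$ for some $j$.
\item Under supermajority, $I$ is divided into two classes $I_0,I_1$, and $W_{ii'}=0$ when $i,i'$ are in the same class.
\end{itemize}
A \emph{$\g$-run} is a Lipschitz curve $s:[0,\infty)\to[-1,1]^I$ such that, almost everywhere,
\[
\big|s_i'+s_i-\clip\big(b_i+(Ws)_i\big)\big|\le\g\qquad\text{for all }i\in I.
\]
We call $b_i+(Ws)_i$ the \emph{input} of unit $i$.
\end{defin}

\begin{prop}\label{prop: circuit}
For every field $V$ on $D_k$ and $\ep>0$ there are a circuit, numbers $\g,c>0$ and a linear map $\Pi:\R^I\to\R^k$ with the following property. For each $z\in D_k$ there is $s^0\in[-1,1]^I$ such that, for every $\g$-run started at $s^0$, the curve $t\mapsto\Pi s(t/c)$ is an $\ep$-solution started at $z$.
\end{prop}

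\begin{prop}\label{prop: main}
Let $d\ge2$. Given a circuit, $\g>0$ and a non-empty open $U\subseteq\cP$, there are a non-empty open $U'\subseteq U$ and a bounded continuous $g:\R^d\to\R^I$ with the following property. For all $\mu\in U'$ and $s^0\in[-1,1]^I$, with positive probability the club grows forever and there are $n_0$ and a $\g$-run $s$ started at $s^0$ such that
\[
\Big|\int g\,d\nu_n-s\big(\log(n/n_0)\big)\Big|\le\g\qquad\text{for all }n\ge n_0.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: universal}]
Apply Proposition~\ref{prop: circuit}, decrease $\g$ so that $\g\|\Pi\|\le\ep$, and apply Proposition~\ref{prop: main}. Taking $f=\Pi g$, we see that every non-empty open set contains a non-empty open set of populations which $\ep$-simulate $V$. This is the first assertion.

If $\|V-V'\|_\infty\le\ep/2$, then a population which $\ep/2$-simulates $V'$ also $\ep$-simulates $V$. Hence universality need only be checked for countably many pairs $(V,\ep)$. As $\cP$ is Polish, the second assertion follows from Baire's theorem.
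\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: generic} for $d\ge2$]
Identify $\R^2$ with $\mathbb C$, and take $V(z)=(\mathrm i+\frac14-|z|^2)z$ and $\ep=\frac1{100}$. An $\ep$-solution started at $\frac12$ remains in $\{|z|\ge\frac14\}$ and turns about the origin with angular speed at least $1-4\ep$. If $\int f\,d\nu_n$ follows such a curve to within $\ep$, then it does not converge.
\end{proof}

\subsection{Key lemmata}

Fix $d\ge2$, a circuit and an integer $m$. Replace each unit by $M=m^2$ \emph{gates}, and write $i(\ell)$ for the unit of the gate $\ell$. List the gates of each class unit by unit. Give them \emph{thresholds} $\theta_\ell$ which, within each unit, run $m$ times through the sequence $-1+\frac2m,-1+\frac4m,\dots,1$.

\begin{defin}[Wiring]
A \emph{$T$-wiring} assigns to each gate $\ell$ an open half-space $H_\ell$ and finitely many \emph{duels}. A duel $e$ consists of a point $a_e\in H_\ell$, its mirror image $a_e^*$ in $\partial H_\ell$, and a weight $\omega_e>0$. The weights of each gate sum to $T/M$. Put $\Lambda_e=\omega_e(\delta_{a_e}-\chi\delta_{a_e^*})$, and let $\Lambda_\ell$ be the sum of $\Lambda_e$ over the duels of $\ell$. We require:
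\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} The half-spaces of class $j$, in the listed order, are obtained by rotating a half-space $K_j$ about a flat $o_j\subset\partial K_j$ of codimension two, through angles $\al,2\al,\dots$, all smaller than $\pi/2$.
\item\label{W2} $\D(\Lambda_\ell,H_{\ell'})=W_{i(\ell')i(\ell)}/M$ whenever $\ell'\ne\ell$.
\end{enumerate}
\end{defin}

Under majority, a \emph{frame} is a triple of open half-spaces $K_j$ whose inner normals are coplanar and at mutual angles $2\pi/3$, and whose boundaries have no common point. Under supermajority it is a pair of open half-spaces with non-parallel boundaries.

\begin{lem}[Wiring]\label{lem: wiring}
There is $T$, depending only on $r$ and $W$, such that for every $m$ and every frame one can choose flats $o_j$ for which a $T$-wiring exists for all small $\al>0$. It remains a $T$-wiring when the points $a_e$ are moved slightly.
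\end{lem}

\begin{lem}[Isolation]\label{lem: isolation}
Let $U\subseteq\cP$ be open and non-empty. There are a $T$-wiring, a finite set of sites among which all the $a_e,a_e^*$ appear as distinct points, and numbers $\vartheta,Z_0>0$ with the following property. For every small $w>0$ there are cells, a measure $\pi$ on the sites and a non-empty open $U'\subseteq U$ such that, with $Z=\pi(1)$ and $\nu^*=\pi/Z$, for all $\mu\in U'$:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{Ia} $\D(\pi,H_\ell)=w(b_{i(\ell)}-\theta_\ell)$ for every gate, and $\pi(a_e),\pi(a_e^*)\ge w\omega_e$ for every duel. As $w\to0$ we have $Z\to Z_0$ and $\pi(a_e)\to0$.
\item\label{Ib} If $\|\nu_n-\nu^*\|\le\vartheta$, then another member is almost surely admitted, and the profile of $P_n$ is proportional to
\[
\pi+w\sum_e\sigma_e\Lambda_e+E,\qquad \sigma_e\in[-1,1],\quad\|E\|\le w^2.
\]
If $|\D(\nu_n,H_\ell)|$ exceeds the stray mass of $\nu_n$, then $\sigma_e=\sgn\D(\nu_n,H_\ell)$ for all duels of $\ell$.
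\item\label{Ic} Every profile within $\vartheta$ of $\nu^*$ with no stray mass is reachable.
\end{enumerate}
\end{lem}

\begin{lem}[Averaging]\label{lem: avg}
In any dimension, let $\cK$ be a convex set of profiles, let $\xi^0\in\cK$ be reachable, and let $\beta>0$. Suppose that whenever $\nu_n$ is within $\beta$ of $\cK$, another member is almost surely admitted and $P_n\in\cK$. Put
\[
\xi(t)=\frac1t\Big(n_0\xi^0+\int_{n_0}^tP_{\lfloor u\rfloor}\,du\Big).
\]
If $n_0$ is large, then with positive probability $P_n\in\cK$ and $\|\nu_n-\xi(t)\|\le\beta$ for all $n\ge n_0$ and $t\in[n,n+1]$.
\end{lem}

\subsection{Proof of Proposition~\ref{prop: main}}

We take $m$ large, apply Lemma~\ref{lem: isolation}, and then take $w$ small. The constants in $O(\cdot)$ depend only on $r$ and the circuit, while $o(1)$ refers to $w\to0$ with $m$ fixed. Write $w'=w/Z$ and $\tilde\Lambda=\Lambda-\Lambda(1)\nu^*$. Normalising \ref{Ib} gives
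\begin{equation}\label{eq: P}
P_n=\nu^*+w'\Big(\sum_e\sigma_e\tilde\Lambda_e+o(1)\Big),\qquad\text{where }\sum_e\|\tilde\Lambda_e\|\le2T|I|.
\end{equation}
Let $\cK$ consist of the profiles within $(2T|I|+1)w'$ of $\nu^*$ whose stray mass is at most $w^{3/2}$. Let $\xi^0$ be the normalisation of $\pi+w\sum_\ell s^0_{i(\ell)}\Lambda_\ell$, which is a non-negative measure by \ref{Ia}. By \ref{Ib} and \ref{Ic}, Lemma~\ref{lem: avg} applies with $\beta=w^{3/2}$. We work on the event that it provides.

For a gate $\ell$ put
\[
h_\ell(n)=\frac{\D(\nu_n,H_\ell)}{w'}=b_{i(\ell)}-\theta_\ell+\frac{(\nu_n-\nu^*)(H_\ell)}{w'},\qquad\sigma_\ell(n)=\sgn h_\ell(n).
\]
Call $\ell$ \emph{undecided} if $|h_\ell(n)|\le\frac1{2m}$. The stray mass of $\nu_n$ is $o(w)$, so all duels of the other gates have $\sigma_e=\sigma_\ell(n)$.

We claim that each unit has only $O(m)$ undecided gates. By \ref{W1}, the symmetric differences of consecutive half-spaces of a class are disjoint. Hence the sequence $(\nu_n-\nu^*)(H_\ell)/w'$ has total variation $O(1)$ along the list. Between two undecided gates in the same pass through the thresholds, this sequence changes by at least $\frac2m-\frac1m$. There are $m$ passes, and the claim follows.

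The duels of undecided gates thus have total weight $O(m/M)=O(1/m)$, and \eqref{eq: P} becomes
$P_n=\nu^*+w'\big(\sum_\ell\sigma_\ell(n)\tilde\Lambda_\ell+O(1/m)\big)$.
For $t=n_0e^\tau$ define
\[
S_\ell(\tau)=\frac1t\Big(n_0s^0_{i(\ell)}+\int_{n_0}^t\sigma_\ell(\lfloor u\rfloor)\,du\Big),\qquad s_i=\frac1M\sum_{i(\ell)=i}S_\ell.
\]
With $n=\lfloor t\rfloor$, Lemma~\ref{lem: avg} gives
\begin{equation}\label{eq: nu}
\nu_n=\nu^*+w'\Big(\sum_\ell S_\ell(\tau)\tilde\Lambda_\ell+O(1/m)\Big).
\end{equation}
We take margins in \eqref{eq: nu}, using \ref{W2}, $W_{ii}=0$, $|\D(\Lambda_\ell,H_\ell)|\le T/M$ and $\D(\nu^*,H_\ell)=O(w')$. For a gate of unit $i$ this yields
$h_\ell(n)=b_i+(Ws)_i-\theta_\ell+O(1/m)$. The thresholds are equally spaced in $[-1,1]$, so almost everywhere
\[
s_i'+s_i=\frac1M\sum_{i(\ell)=i}\sgn h_\ell(n)=\clip\big(b_i+(Ws)_i\big)+O(1/m).
\]
For large $m$ this says that $s$ is a $\g$-run, and clearly $s(0)=s^0$.

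It remains to read $s$ from the club. Let $A_i$ be the union of the cells of the points $a_e$ belonging to the gates of unit $i$. On the union of all cells put $g_i=(\mathbf 1_{A_i}-\nu^*(A_i))/(Tw')$, and extend $g_i$ continuously with $|g_i|\le1/(Tw')$. The stray mass contributes $o(1)$ to $\int g_i\,d\nu_n$, and $\nu^*(A_i)=o(1)$. Therefore \eqref{eq: nu} gives $\int g_i\,d\nu_n=s_i(\tau)+O(1/m)$. \qed

\section{Preliminaries}\label{sec: prelim}

\subsection{On averaging}

\begin{proof}[Proof of Lemma~\ref{lem: avg}]
Condition on the event $\|\nu_{n_0}-\xi^0\|\le\beta/4$, and stop at the first $n$ with $\|\nu_n-\xi(n)\|>\beta/2$. Before that time, induction and convexity give $\xi(n)\in\cK$ and $P_n\in\cK$. The stopped process
\[
n(\nu_n-\xi(n))-n_0(\nu_{n_0}-\xi^0)
\]
is a finite-dimensional martingale with bounded increments, started at $0$. By Azuma's inequality and a union bound, its norm is at most $\beta n/4$ for all $n\ge n_0$, with probability tending to $1$ as $n_0\to\infty$. On that event the process is never stopped. Finally $\|\xi(t)-\xi(n)\|\le2/n$ for $t\in[n,n+1]$.
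\end{proof}

\subsection{On circuits}

\begin{proof}[Proof of Proposition~\ref{prop: circuit}]
Finite sums $\tilde V(z)=\sum_pv_p\clip(c_p+a_p\cdot z)$, with $v_p,a_p\in\R^k$, are dense in $C(D_k,\R^k)$. Indeed, the functions $e^{a\cdot z}$ span a dense space by the Stone--Weierstrass theorem, and each is a uniform limit of piecewise linear functions of $a\cdot z$. Choose such a sum which is a field and is within $\ep/2$ of $V$. Let $\kappa>0$ be small and put $\g=\kappa^2$.

The circuit has a block of $k$ units for each $j\in\Z_6$, with state $x_j\in[-1,1]^k$ and \emph{grade} $j$. It also has a unit for each $p$, with state $y_p$ and grade $0$. Put
\[
u_j=2x_{j-1}+\kappa\sum_pv_{p,j}\,y_p .
\]
The input of the block $x_j$ is $u_j/2$, and the input of $y_p$ is $c_p+\sum_ja_{p,j}\cdot u_j$. Here $\sum_ja_{p,j}=a_p$ and $\sum_jv_{p,j}=v_p$ are decompositions chosen as follows, with all unspecified terms equal to zero.

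Under supermajority take $a_{p,0}=a_p$ and $v_{p,1}=v_p$. Each connection raises the grade by one, so the parity of the grade defines the two classes.

Under majority let $a_{p,0}$ and $v_{p,1}$ carry the positive coordinates of $a_p$ and $v_p$, and let $a_{p,3}$ and $v_{p,4}$ carry the negative ones. A unit of grade $i$ then reads $u_j$ only if $j\equiv i\pmod3$, and does so with sign $(-1)^{j-i}$. A unit of grade $i'$ contributes to $u_j$ only if $j\equiv i'+1\pmod 3$, with sign $(-1)^{j-i'-1}$. So a connection from grade $i'$ to grade $i$ requires $i\equiv i'+1\pmod3$ and has sign $-(-1)^{i+i'}$. Since $\clip$ is odd, we may reverse the signs of all units of odd grade. This makes all connections non-positive, and the grades modulo $3$ are the classes. We continue in the original coordinates.

Start from $x_j=z/2$ and $y_p=0$, so that every $u_j=z$. While all $|u_j|\le2$, a $\g$-run satisfies
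\[
u_j'=u_{j-1}-u_j+\kappa\sum_pv_{p,j}\clip\Big(c_p+\sum_ia_{p,i}\cdot u_i\Big)+O(\kappa^2).
\]
Let $\bar u=\frac16\sum_ju_j$, which defines $\Pi$, and let $\phi=(u_j-\bar u)_j$. On vectors of mean zero the cyclic shift $S$ satisfies $\phi\cdot S\phi\le\cos(\pi/3)|\phi|^2$. Hence $|\phi|'\le-\frac12|\phi|+O(\kappa)$, so $|\phi|=O(\kappa)$ and
\[
\bar u'=\tfrac\kappa6\big(\tilde V(\bar u)+O(\kappa)\big).
\]
Since $\tilde V$ points strictly inwards near the unit sphere, for small $\kappa$ the curve $\bar u$ does not leave $D_k$. Thus $|u_j|<2$ at all times, and the proposition holds with $c=\kappa/6$.
\end{proof}

\subsection{Remote sites}\label{sec: remote}

It is convenient not to normalise the population, since only the proportions of admissions matter. Given a finite measure $\tilde\mu$ and an outcome for each pair of candidates, the \emph{intensity} of a site is the $\tilde\mu\otimes\tilde\mu$-measure of the pairs which produce an admission in its cell.

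Let $B$ be the open ball of radius $R$ about the origin, and suppose that it contains the founder, if there is one. Sites in $B$ are \emph{core} sites. The other sites are called \emph{remote}, and we suppose that their norms exceed $3R$ and differ from each other by more than $2R$. If the cells are small, then all points of $B$ prefer a core candidate to a remote one, and prefer the remote site of smaller norm. They also agree between two candidates from one remote cell whose difference is nearly radial. We obtain the following.

\begin{obs}\label{obs: remote}
Suppose that more than an $r$-fraction of the club is in $B$. Then each of the elections just listed admits the candidate preferred by $B$. Let $z_1,z_2,\dots$ be the remote sites in order of increasing norm, and let $q_1,q_2,\ldots>0$ have sum $\eta^2$. Place the mass
\[
\sqrt{q_i+q_{i+1}+\cdots}-\sqrt{q_{i+1}+\cdots}
\]
at $z_i$, or on a short radial segment in its cell. Then the remote sites have total mass $\eta$ and intensities $q_i$. A core site of mass $p$ receives intensity $2p\eta$ from its elections against them.
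\end{obs}

We may therefore prescribe the remote intensities freely.

\begin{obs}\label{obs: reach}
Suppose that every cell has positive $\mu$-measure, and that in each remote cell the pairs on which $B$ agrees have positive probability. Then every profile with no stray mass and with core mass greater than $r$ is reachable. Here the remote norms need only exceed $3R$.
\end{obs}

\begin{proof}
Each of the following steps has positive probability. Let both candidates of the first round lie in one core cell. Admit the other core members in the desired numbers by pairing each with a remote candidate. Then admit the remote members through pairs from a single cell on which $B$ agrees. The core holds more than an $r$-fraction throughout.
\end{proof}

\section{Proofs of key lemmata}\label{sec: lems}

\subsection{Proof of Lemma~\ref{lem: wiring}: wiring}

\textbf{Proof outline.} Under majority, a duel affects exactly the half-spaces whose boundaries separate its two points. We place it near the apex of the next pencil, where that pencil is much thinner than the spacing of the duel's own pencil. Under supermajority a duel affects every half-space, and we cancel the unwanted effects by further duels.

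\medskip
We may work in the plane spanned by the normals of the frame, so that the $o_j$ are points. No point charged by a measure $\Lambda_e$ will lie on a boundary $\partial H_\ell$, which gives the last assertion of the lemma.

\medskip
{\bf Majority.} Let $o_j=\partial K_{j-1}\cap\partial K_j$ and $T=1+\sum|W_{ii'}|$. In this paragraph and the next, implicit constants may depend on the frame and on $m$. Let $\ell$ be a gate of class $j-1$ and put $L=\partial H_\ell$. The distance of $L$ from $o_j$ is of order $\al$. Let $i$ be a unit with $W_{i\,i(\ell)}<0$, whose gates have the angles $k\al,\dots,k'\al$. Let $G$ and $G'$ be the lines through $o_j$ at the angles $(k-\frac12)\al$ and $(k'+\frac12)\al$. They cross $L$ at an angle close to $\pi/3$, at two points $O(\al^2)$ apart.

The mirror image of $G'$ in $L$ therefore meets $G$ within $O(\al^2)$ of these points. This gives a point of $G$ and a point of $G'$ which are mirror images in $L$. They are distinct, since $G\cap G'=\{o_j\}$. Call them $a$ and $a^*$, with $a\in H_\ell$. The segment $[a,a^*]$ has length $O(\al^2)$, and its distance from $o_j$ is of order $\al$. Hence among the lines of class $j$ it crosses exactly those of unit $i$. It crosses no other line of class $j-1$, since their spacing there is of order $\al$, and no line of class $j+1$, since these stay away from $o_j$.

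The vector $a-a^*$ is an inner normal of $H_\ell$, so it makes an obtuse angle with the inner normals of class $j$. Thus, for $\ell'\ne\ell$, the margin $\D(\delta_a-\delta_{a^*},H_{\ell'})$ equals $-1$ if $i(\ell')=i$ and $0$ otherwise. Give this duel the weight $|W_{i\,i(\ell)}|/M$. Complete the total weight of $\ell$ to $T/M$ with one short duel that crosses only $L$.

\medskip
{\bf Supermajority.} Choose $o_j\in\partial K_j\cap K_{1-j}$. For small $\al$, a neighbourhood of $o_j$ lies in all the half-spaces of class $1-j$. Put $c=\frac12\min(1-r,2r-1)$ and $T=1+3\sum|W_{ii'}|/c$.

The \emph{pattern} of a point in class $j$ is the set of gates of that class whose half-spaces contain it. Every initial and every final segment of the list, including the empty one and the full one, is the pattern of points arbitrarily near $o_j$. Let $\ell$ be a gate of class $j$. The line $\partial H_\ell$ consists of two rays from $o_j$. Just inside $H_\ell$, the pattern along one ray is the initial segment ending at $\ell$, and along the other it is the final segment starting at $\ell$. One of the rays, which we call the second, eventually leaves all the half-spaces of class $1-j$.

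Define a finitely supported probability measure $\lambda$ on $H_\ell$ by placing
\begin{itemize}
\item mass $1-r$ along the first ray, near $o_j$;
\item mass $c$ along the second ray near $o_j$, and mass $1-r-c$ along it outside all half-spaces of class $1-j$;
\item mass $2r-1$ near $o_{1-j}$, of which each $H_{\ell'}$ of class $1-j$ receives $F(\ell')=2r-1-c+W_{i(\ell')i(\ell)}/T$.
\end{itemize}
To achieve the last item, represent the upward jumps of $F$ by final segments and its downward jumps by initial segments. Use the full pattern to adjust the first value of $F$, and the empty pattern to adjust the total mass. These two masses are non-negative, because $|F-(2r-1-c)|\le c/3$ and $F$ has total variation at most $2c/3$.

For $\ell'\ne\ell$ in class $j$ we have $\lambda(H_{\ell'})=(1-r)+(2r-1)=r$. For $\ell'$ in class $1-j$ we have $\lambda(H_{\ell'})=1-r+c+F(\ell')=r+W_{i(\ell')i(\ell)}/T$. So $\Lambda_\ell=(T/M)\lambda$ satisfies \ref{W2}. \qed

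\subsection{Proof of Lemma~\ref{lem: isolation}: isolation}

\textbf{Proof outline.} We discretise a population from $U$ and find an equilibrium in which tied elections may have fractional outcomes. We place the wiring along nearly balanced half-spaces and balance them exactly by juries. Each tied election is then handed to one distant voter, whose position reproduces the required fraction. After that, every election other than a duel is decided by a margin which does not shrink with $w$.

\medskip
{\bf Step 1: the main sites.} Choose $0<\eta<(1-r)/2$ so that $U$ contains a ball of radius $4\eta$ in the Prokhorov metric. If $r>\frac12$, require also $\frac12+2\eta<r$. Let $G$ be the number of gates. Choose a set $Q$ of $N$ \emph{main sites} whose uniform measure is within $\eta$ of the centre of this ball. We take $N$ so large that $p=(1-\eta)/N$ satisfies
\[
2p\le\frac{\eta^2}{8G},\qquad 2dp\le\eta^2 .
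\]
We also take $Q$ in general position. That is, no hyperplane contains more than $d$ main sites, and the bisectors of main sites are pairwise non-parallel and contain neither a main site nor the founder. Each main site will have mass $p$.

\medskip
{\bf Step 2: an equilibrium.} Consider arrays $\lambda_{xy}\in[0,1]$ indexed by ordered pairs of distinct main sites. Under majority require $\lambda_{xy}+\lambda_{yx}=1$. Require $\lambda_{xy}=0$ if $(x,y)$ is \emph{vetoed}, meaning that the founder prefers $y$. Put
\[
\pi_\lambda(x)=2p\eta+2p^2\sum_{y\ne x}\lambda_{xy}+\chi p^2,\qquad Z_\lambda=\pi_\lambda(Q)+\eta^2,\qquad\D_\lambda(H)=\pi_\lambda(H)+\frac{\eta^2}2-rZ_\lambda .
\]
These are the intensities and margins that arise if $x$ is admitted against $y$ with probability $\lambda_{xy}$, two candidates from the same site produce an admission only under majority, and remote sites of total mass $\eta$ split their vote evenly. Note that $\pi_\lambda(x)\le2p$ and $Z_\lambda\ge\eta$, and that
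\begin{equation}\label{eq: sides}
\D_\lambda(H(x,y))+\D_\lambda(H(y,x))=(1-2r)Z_\lambda .
\end{equation}
Add $\D_\lambda(H(x,y))$ to each non-vetoed $\lambda_{xy}$ and truncate to $[0,1]$. This is a continuous map of the compact convex set of arrays to itself, by \eqref{eq: sides}. Let $\lambda$ be a fixed point, given by Brouwer's theorem. For a non-vetoed pair we have $\lambda_{xy}=1$ if $\D_\lambda(H(x,y))>0$, and $\lambda_{xy}=0$ if $\D_\lambda(H(x,y))<0$. We call the pair \emph{tied} in the remaining case.

\medskip
{\bf Step 3: the wiring.} For a generic unit vector $v$, the function $t\mapsto\D_\lambda(\{x\cdot v>t\})$ decreases from a positive to a negative value in jumps of size at most $2p$. So there is an open half-space $K(v)$ with inner normal $v$ and $0\le\D_\lambda(K(v))\le2p$, whose boundary avoids $Q$ and the founder. If $r>\frac12$ then $K(v)$ and $K(-v)$ intersect, as otherwise their margins would sum to at most $(1-2r)Z_\lambda$. They therefore cover $\R^d$, and one of them contains the founder.

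We can thus form a frame of such half-spaces, all containing the founder. Under majority we translate one of them slightly if necessary. Apply Lemma~\ref{lem: wiring} with a small generic $\al$. Then each $H_\ell$ contains the founder and has $0\le\D_\lambda(H_\ell)\le2p$. The hyperplanes $\partial H_\ell$ and the bisectors of main sites are pairwise non-parallel.

The core sites are the main sites and the points $a_e,a_e^*$. Call a pair of core sites, and its bisector, \emph{incidental} if it is neither a duel nor a pair of main sites. In an incidental pair, one point can be moved in an open set while the other is held fixed. Hence a generic perturbation of the $a_e$ makes the core sites distinct and keeps them off all $\partial H_\ell$. It also ensures that no incidental bisector contains a main site or the founder, or is parallel to a non-incidental bisector. Let $B$ contain the core sites and the founder.

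\medskip
{\bf Step 4: the juries.} We attach a jury to each $\partial H_\ell$ and to the bisector of each tied pair. The total intensities $J>0$ of the juries sum to $\eta^2$, and $J\ge\eta^2/(2G)$ for each gate.

For such a hyperplane $L$, choose a direction $u$ parallel to $L$ and to no other bisector of core sites. The jury of $L$ consists of remote sites lying on a few lines in the direction $u$. They are placed at the two ends, so far out that every other bisector of core sites separates one end from the other. Each end has intensity $J/2$, so the jury splits evenly on all those bisectors.
\begin{itemize}
\item For a gate $\ell$, each end has a site in $H_\ell$ of intensity $t_\ell/2$, and a site on the other side of $L$ of intensity $(J-t_\ell)/2$. The margin of $H_\ell$ is then $\D_\lambda(H_\ell)+t_\ell-J/2$. It vanishes for some $t_\ell\in[J/4,J/2]$. By \emph{tuning} $t_\ell$ we can change it by any small amount, without affecting the margin of any other bisector.
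\item For a tied pair $(x,y)$, one end has two sites of intensity $J/4$, one on each side of $L$. The other end is a single site on $L$, the \emph{arbiter}. The margin of $H(x,y)$ is $J/4$ if the arbiter is counted in it, and $-J/4$ if he is not. If $r>\frac12$, the margin of $H(y,x)$ is negative in both cases, by \eqref{eq: sides}.
\end{itemize}

\medskip
{\bf Step 5: the remaining ties.} Suppose first that $r>\frac12$. Through each core site $x$ there is a hyperplane $L_x$ whose open sides each carry at most half of $\pi_\lambda$. Indeed, the unit vectors $v$ for which $\{y:(y-x)\cdot v>0\}$ carries more than half form an open set disjoint from its negative, and the sphere is connected. Counting the juries too, each closed side of $L_x$ has a share of the total intensity which is at most
\[
\tfrac12+(2dp+\eta^2)/Z_\lambda\le\tfrac12+2\eta<r .
\]

Now, for either rule, add one more remote site, lying on no bisector of core sites, with intensity $\hat\eta^2-\eta^2$ where $\hat\eta>\eta$. The total remote mass becomes $\hat\eta$, and each main intensity increases by $2p(\hat\eta-\eta)$. The margin of a side of an incidental bisector is a quadratic polynomial in $\hat\eta$ with leading coefficient $1-r$ or $-r$. So we can choose $\hat\eta$ close to $\eta$ such that all these margins are non-zero and all the strict inequalities above persist. Tune the margins of the $H_\ell$ back to zero. Call the resulting intensity measure $\pi_0$, and its mass $Z_0$. It gives no mass to the points of the duels, and it gives the core a share greater than $r$.

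\medskip
{\bf Step 6: the cells.} Let the cells be balls centred at the sites, so small that every strict preference among sites, or of the founder, persists throughout their cells. We can choose the cells and $\vartheta>0$ so that, whenever the club is within $2\vartheta$ of $\pi_0/Z_0$, its core share exceeds $r$ and the elections go as follows.
\begin{enumerate}[label=(\roman*)]
\item Elections involving a remote cell go as in Observation~\ref{obs: remote}.
\item Between the cells of an incidental pair, the outcome depends only on the two sites.
\item Between the cells of main sites $x,y$ which are not tied in either order, the candidate from $C_x$ is admitted exactly when $\lambda_{xy}=1$.
\item For a tied pair $(x,y)$, the candidate from $C_x$ is admitted if the whole cell of the arbiter prefers him. If that whole cell prefers his rival, then the rival is admitted under majority, and nobody is admitted under supermajority.
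\item Of two candidates from a core cell $C_x$, one is admitted under majority. Under supermajority neither is admitted, provided that their difference is nearly normal to $L_x$.
\item In a duel $e$ of the gate $\ell$, the candidate from $C_{a_e}$ is admitted if $\D(\nu_n,H_\ell)$ exceeds the stray mass, and rejected if $-\D(\nu_n,H_\ell)$ does. Whenever he is rejected, his rival is admitted under majority, and nobody is admitted under supermajority.
\end{enumerate}
In (ii)--(v) the relevant margins under $\pi_0$ are non-zero, so the votes of stray members and of members in the cells of duels do not matter. In (vi) every cell votes according to the side of $\partial H_\ell$ on which its site lies, the founder is in $H_\ell$, and the rival's support is close to $1-r$. All this remains true, with the same $\vartheta$, if the cell of an arbiter is replaced by a smaller ball inside it.

Spread the mass of each core site uniformly on a short segment centred at the site, normal to $L_x$ if $r>\frac12$. For a tied pair let $X,Y$ be independent and uniform on its two segments. For every $z$ we have $\Pro(|z-X|=|z-Y|)=0$, so $z\mapsto\Pro(|z-X|<|z-Y|)$ is continuous. If the segments are short enough, this function takes both values $0$ and $1$ on the cell of the arbiter. Choose a point of that cell at which it equals $\lambda_{xy}$.

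\medskip
{\bf Step 7: the population.} Given a small $w$, assign the mass $\sqrt{w\omega_e}$ to both $a_e$ and $a_e^*$. The pairs forming the duel $e$ then have measure $2w\omega_e$. If $a_e$ is admitted in a fraction $(1+\sigma_e)/2$ of them, they contribute the intensity
\[
w\omega_e(\delta_{a_e}+\chi\delta_{a_e^*})+w\sigma_e\Lambda_e .
\]
Let $\pi$ be the intensity measure given by (i)--(vi), with the fractions $\lambda_{xy}$ in (iv) and with all $\sigma_e=0$. Then $\|\pi-\pi_0\|=O(\sqrt w)$. For small $w$ we can tune the juries so that $\D(\pi,H_\ell)=w(b_{i(\ell)}-\theta_\ell)$. This gives \ref{Ia}, and $\nu^*$ is within $\vartheta$ of $\pi_0/Z_0$.

Replace the cell of each arbiter by a tiny ball about the point chosen in Step~6. As its radius tends to zero, the two cases of (iv) cover fractions tending to $\lambda_{xy}$ and $1-\lambda_{xy}$ of the relevant pairs. Spread the remote masses of Observation~\ref{obs: remote} on radial segments in their cells. This defines a measure $\tilde\mu$, whose normalisation lies in $U$ if $\hat\eta-\eta$, $w$ and the core segments are small.

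The cases in (i)--(vi) are described by finitely many disjoint open sets of pairs of candidates. By shrinking the arbiters' cells we make them carry as nearly all of $\tilde\mu\otimes\tilde\mu$ as we wish. By the portmanteau theorem, for $\mu$ near the normalisation of $\tilde\mu$, none of these sets loses more than a small amount of probability. Since their probabilities sum to nearly one, none gains more than a small amount either. So in a small neighbourhood $U'\subseteq U$ the intensities of $\tilde\mu(1)\mu$ are as computed above, up to a total error of $w^2$. This is \ref{Ib}. After shrinking $U'$ further, Observation~\ref{obs: reach} gives \ref{Ic}. \qed

\section{The line and two special populations}\label{sec: special}

\subsection{Proof of Theorem~\ref{thm: generic} for $d=1$}

Juries are not available on the line, but only two quantiles matter there. Let $r>\frac12$ and let $U\subseteq\cP$ be open and non-empty. Choose $\mu_1\in U$ with a positive density on a compact interval $J$, and let $0<\eta<1-r$ be small.

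For $a\le b$ in $J$, the \emph{$(a,b)$-rule} admits the left candidate if the midpoint of the two candidates exceeds $b$, the right candidate if the midpoint is below $a$, and nobody otherwise. Apply it to $(1-\eta)\mu_1$ together with masses $\eta/2$ at $-\infty$ and $+\infty$. We declare the three outcomes equally likely for the pair $\{-\infty,+\infty\}$. The resulting intensity measure has a positive density on $J$. Its $(1-r)$-quantile and $r$-quantile lie in $J$ and depend continuously on $(a,b)$. By Brouwer's theorem there are $a<b$ for which $H_1=(-\infty,b)$ and $H_2=(a,\infty)$, each with its point at infinity, have margin zero.

We build a finitely supported population with the following atoms, where $g$ is small and $w=g^{3/2}$.
\begin{itemize}
\item Two duels. The first consists of $x_1<a$ and $2b-x_1$, each of mass $\sqrt w$. The second consists of $x_2\in(a,b)$ and $2a-x_2$, each of mass $\sqrt{w\omega}$, where $\omega=1/(2-2r)$.
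\item A close finitely supported approximation of $(1-\eta)\mu_1$.
\item Four \emph{guards} $a^-<a<a^+<b^-<b<b^+$, each of mass $g$.
\item An atom of mass $\eta/2$ at a distant point $L$, and three atoms near $-L$ of total mass $\eta/2$. Their midpoints with $L$ lie in $(-\infty,a^-)$, $(a^+,b^-)$ and $(b^+,\infty)$.
\end{itemize}
We choose the first two items generically and the guards close to $a$ and $b$. Then the midpoint of two atoms, equal or not, lies outside $[a^-,a^+]\cup[b^-,b^+]$, unless they form a duel or both guard the same point. The normalised population is in $U$ if $\eta$ and $g$ are small.

Let $\pi$ be the intensity measure of the $(a,b)$-rule. Here we omit the exceptional pairs of guards, which have measure $O(g^2)=o(w)$, and let each duel admit $x_i$ with probability $\frac12$. If the three left atoms have equal masses, the margins of $H_1,H_2$ are as close to zero as we wish. Redistributing these masses changes the intensities at the two ends independently. This moves the pair of margins along $(1-r,-r)$ and $(-r,1-r)$, which are linearly independent. So we can make both margins zero. Put $\nu^*=\pi/\pi(1)$ and $w'=w/\pi(1)$.

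Take small cells and a small neighbourhood of this population. Each guard has intensity at least $2\eta g$, which is much larger than $w$. So when $\|\nu_n-\nu^*\|=O(w)$, all non-exceptional elections between cells follow the $(a,b)$-rule. Thus $P_n$ is proportional to
$\pi+w(\sigma_1\delta_{x_1}+\omega\sigma_2\delta_{x_2})+o(w)$ with $\sigma_i\in[-1,1]$, and $\sigma_i=\sgn\D(\nu_n,H_i)$ when this margin exceeds the stray mass in absolute value.

Apply Observation~\ref{obs: reach} and Lemma~\ref{lem: avg} as in the proof of Proposition~\ref{prop: main}, with $\xi^0$ given by $\sigma=(1,1)$. Put $h_i(\tau)=\D(\xi(n_0e^\tau),H_i)/w'$. Given $\g>0$, if $g$ is small then with positive probability, for almost all $\tau$,
\[
|h'+h-A\sigma|\le\g,\qquad\sigma_i=\sgn h_i\ \text{ if }|h_i|>\g,\qquad A=\begin{pmatrix}1-r&\frac12\\-r&\frac12\end{pmatrix}.
\]

It remains to see that $h$ keeps rotating when $\g$ is small. Let $\Psi=r|h_1|+\frac12|h_2|$ and $\Psi_*=r(1-r)+\frac14$. Outside the strips $|h_i|\le\g$ the cross terms cancel, and $\Psi'=\Psi_*-\Psi+O(\g)$. Initially $\Psi=\Psi_*+r-\frac12+o(1)$.

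While $\Psi\ge\Psi_*/2$, the curve is in at most one strip at a time. It crosses that strip with speed at least $r-\frac12-2\g$, in a direction determined by the sign of the other coordinate. So a crossing lasts $O(\g)$ and changes $\Psi$ by $O(\g)$. The two strips are crossed alternately, and successive crossings are separated by a time bounded below independently of $\g$. Hence $\Psi\ge\Psi_*/2$ forever.

Finally, for each $\sigma\in\{\pm1\}^2$ the point $A\sigma$ is at distance $r-\frac12$ from the quadrant with signs $\sigma$, so each quadrant is left in bounded time. Therefore $|h_1|$ alternates forever between $0$ and values bounded below independently of $\g$. Since $\|\nu_n-\xi(n)\|$ and the stray mass are $o(w)$, the club diverges. \qed

\subsection{Proof of Theorem~\ref{thm: as}: almost sure divergence}

Here almost all of the population is remote, which makes the juries effective from every starting position.

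\medskip
{\bf The core.} For $j\in\Z$ let $v_j=(\cos\frac{j\pi}6,\sin\frac{j\pi}6)$ and $H_j=\{x\cdot v_j>c_j\}$, where $c_0=1$, $c_1=2$ and $c_{j+2}=-c_j$. Then $H_j$ and $H_{j+6}$ are the two sides of a line $L_j$. Put $\beta=c_{j+1}/c_j\in\{2,-\frac12\}$. The line
\[
y\mapsto c_j\big((1+y)v_j-\sqrt3\,v_{j+3}\big)
\]
crosses $L_j$ orthogonally at $y=0$ and misses $L_{j+3}$. It meets $L_{j+1},L_{j+2},L_{j-1},L_{j-2}$ at
\[
y=\tfrac{2\beta}{\sqrt3},\qquad y=0,\qquad y=-2-\tfrac{2\beta}{\sqrt3},\qquad y=-6
\]
respectively. Take the points $y=\pm3$ if $\beta=2$, and $y=\pm1$ if $\beta=-\frac12$. They are mirror images in $L_j$, and are separated exactly by $L_j,L_{j+1},L_{j+2}$. The one in $H_j$ also lies in $H_{j+1}\cap H_{j+2}$.

For $j=0,\dots,5$ give this duel the weight $2$, and add a duel of weight $1$ which crosses only $L_j$. Perturb the twelve duels so that no other bisector of their $24$ points is parallel to an $L_j$. These points are the core sites. The points of a duel of weight $\omega$ have mass $\sqrt{w\omega/2}$. Let $\kappa$ be the total core mass, and let $N$ be the number of directions of bisectors of core sites. Take $w$ so small that $(1-\kappa)^2/N>2\kappa$.

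\medskip
{\bf The remote sites.} For each $L_j$ choose two parallel lines, one on each side of it. For each of the other directions choose one line in that direction which is not a bisector of core sites. Let $B$ contain the core and meet all these lines. A \emph{couple} consists of two remote atoms of equal intensity at opposite ends of one of these lines, separated by every non-parallel bisector of core sites.

Give each direction the total intensity $(1-\kappa)^2/N$, using the masses of Observation~\ref{obs: remote}. The division between the two lines parallel to $L_j$ will be fixed below. Use so many couples that each site has intensity at most $q$, where $3\sqrt q<\kappa/2$. Place the sites one after another, keeping couples consecutive. Each has a norm more than three times the radius of $B$ and more than three times all earlier norms.

We claim that, almost surely, each remote site $z$ eventually loses to every site $y$ of smaller norm. Argue by induction from the outermost site. By the inductive hypothesis and the law of large numbers, the shares of the sites beyond $z$ converge to their intensities. All points of $B$ and all sites of smaller norm than $z$ prefer $y$. Each couple beyond $z$ has a point of $B$ between its two sites, so at least one of them prefers $y$. The share of $z$ itself is asymptotically at most $2\mu(\{z\})\le2\sqrt q$, and its partner, if it lies beyond $z$, has limiting share at most $q$. So the support of $z$ is asymptotically at most $3\sqrt q+\frac12(1-\kappa)^2<\frac12$, which proves the claim.

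The core therefore has limiting share at most $2\kappa$. Consider an election between two core sites which do not form a duel. The couples parallel to its bisector vote together and outweigh the core, while all other couples split evenly. So its outcome is eventually constant, and is determined by our choice of lines.

\medskip
{\bf The six margins.} Put $Z_j(n)=n(2\nu_n(H_j)-1)$ and $\sigma_j(n)=\sgn Z_j(n)$. We regard these as vectors in $\R^6$, extended by $\sigma_{j+6}=-\sigma_j$. Almost surely, for all large $n$,
\[
\E\big(Z_j(n+1)-Z_j(n)\mid\cF_n\big)=k_j+w(A\sigma(n))_j,\qquad(A\sigma)_j=3\sigma_j+2\sigma_{j-1}+2\sigma_{j-2},
\]
where $k_j$ is a constant. The core contributes at most $2\kappa$ to $|k_j|$. The remote sites contribute the difference between the intensities of the two lines parallel to $L_j$. We choose this difference so that $k_j=0$.

We have $A=3+2S+2S^2$ with $S$ orthogonal. Writing $C=\frac12(S+S^T)$, the symmetric part of $A$ is $(2C+\frac12)^2+\frac34$. Thus $x\cdot Ax\ge\frac34|x|^2$, and in particular $A$ is invertible.

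Write $\langle\cdot\rangle_n$ for the average over times before $n$. Note that
$\|Z(n+1)\|_1-\|Z(n)\|_1\ge\sigma(n)\cdot(Z(n+1)-Z(n))$. The law of large numbers for martingales gives, almost surely,
\[
Z(n)/n=wA\langle\sigma\rangle_n+o(1),\qquad\|Z(n)\|_1/n\ge w\langle\sigma\cdot A\sigma\rangle_n-o(1).
\]
Suppose that $\nu_n$ converges. Then $\langle\sigma\rangle_n$ tends to some $s$, and $s_j=\sgn(As)_j$ whenever $(As)_j\ne0$. Hence
\[
s\cdot As=\|As\|_1\ge\limsup_n\langle\sigma\cdot A\sigma\rangle_n\ge s\cdot As+\tfrac34\limsup_n\langle|\sigma-s|^2\rangle_n .
\]
For odd $n$ there are no ties and $\sigma(n)\in\{\pm1\}^6$. It follows that $s\in\{\pm1\}^6$.

Since $s_j(As)_j\ge0$, the equality $s_{j-2}=s_{j-1}$ forces $s_j=s_{j-1}$. The periodic sequence $(s_j)$ is therefore constant or alternating. Both possibilities contradict $s_{j+6}=-s_j$. \qed

\subsection{Proof of Theorem~\ref{thm: gauss}: the Gaussian population}

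Let $R_n$ be the infimum of those $t\ge0$ for which $\nu_n(\{x\cdot v\ge t\})<\frac12$ for all unit vectors $v$. If the bisector of the candidates is at distance greater than $R_n$ from the origin, then the shorter candidate wins. So it suffices to prove that $R_n\to0$ almost surely.

Fix a unit vector $v$, and write the candidates as $S\pm D$ with $u:=D\cdot v>0$. Here $S\sim\mathcal N(0,\frac12\mathrm{Id})$, and $D$ is an independent copy of $S$ with its sign adjusted. Put $A=S\cdot v$, $B=S\cdot D/|D|$ and $q(t)=\mu(\{x\cdot v\ge t\})$. If $R_n<t$, then $S+D$ can win only if $B<t$. Consequently
\begin{equation}\label{eq: G}
R_n<t\quad\Longrightarrow\quad P_n(\{x\cdot v\ge t'\})\le G(t',t):=q(t')^2+\Pro(|A-t'|\le u,\ B<t).
\end{equation}
The function $G$ is continuous and does not depend on $v$.

We claim that $G(t,t)<\frac12$ for $t>0$. Write $q=q(t)$ and $A=\rho B+\sqrt{1-\rho^2}\,A'$, where $\rho=u/|D|$. The variables $A',B\sim\mathcal N(0,\frac12)$ and $D$ are independent. The event $|A-t|\le u$ says that $t$ lies between the projections of the candidates, so it has probability $2q(1-q)$. Given $D$ and $B$, its probability is a decreasing function of $|t-\rho B|$. Hence
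\[
\Pro(|A-t|\le u,\ B<0)\le q(1-q),\qquad\Pro(|A-t|\le u,\ 0\le B<t)\le p_d\,\Pro(0\le B<t),
\]
where $p_d=\Pro(\sqrt{1-\rho^2}\,|A'|\le u)$.

Discarding all but two coordinates of $D$, including the one along $v$, decreases $1-\rho^2$. So $p_d\le p_2$. For $d=2$ write $\rho=\cos\phi$ with $\phi$ uniform on $[0,\frac\pi2]$. The event defining $p_2$ is then $|A'|/\sqrt{A'^2+|D|^2}\le\cos\phi$. The left side is the absolute value of a coordinate of a uniform point on the sphere in $\R^3$. It is thus uniform on $[0,1]$, and it is independent of $\phi$. Therefore $p_2=\E\cos\phi=2/\pi$. Also $\Pro(0\le B<t)\le\sqrt2(\frac12-q)$, and we conclude that
\[
G(t,t)\le q+\tfrac{2\sqrt2}\pi\big(\tfrac12-q\big)<\tfrac12 .
\]

By the law of large numbers for martingales, almost surely $\nu_n-\frac1n\sum_{k<n}P_k\to0$ weakly. Each $P_k$ is at most $2\mu$, and the probability measures with this property form a weakly compact set of absolutely continuous measures. So the convergence is uniform over half-spaces. In particular $R=\limsup R_n$ is finite.

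If $R>0$, choose $0<t'<R<t$ with $G(t',t)<\frac12$. By \eqref{eq: G}, for all large $n$ every half-space $\{x\cdot v\ge t'\}$ has $\nu_n$-measure less than $\frac12$. This gives $R\le t'$, a contradiction. Hence $R=0$. \qed

\begin{thebibliography}{99}\small
\bibitem{social} N. Alon, M. Feldman, Y. Mansour, S. Oren and M. Tennenholtz, \emph{Dynamics of evolving social groups}, ACM Trans. Econ. Comput. 7 (2019), Article 14.
\bibitem{Benaim} M. Bena\"im, \emph{Dynamics of stochastic approximation algorithms}, S\'eminaire de Probabilit\'es XXXIII (1999), 1--68.
\bibitem{BHH} M. Bena\"im, J. Hofbauer and E. Hopkins, \emph{Learning in games with unstable equilibria}, J. Econom. Theory 144 (2009).
\bibitem{Black} D. Black, \emph{On the rationale of group decision-making}, J. Polit. Econ. 56 (1948).
\bibitem{BD} C. Bonatti and L. J. D\'iaz, \emph{On maximal transitive sets of generic diffeomorphisms}, Publ. Math. IH\'ES 96 (2003).
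\bibitem{Cyb} G. Cybenko, \emph{Approximation by superpositions of a sigmoidal function}, Math. Control Signals Systems 2 (1989).
\bibitem{FF} N. Feldheim and O. N. Feldheim, \emph{Convergence of the quantile admission process with veto power}, Stochastic Process. Appl. 130 (2020), 4294--4325. Problems are numbered as in arXiv:1807.05550.
\bibitem{FN} K. Funahashi and Y. Nakamura, \emph{Approximation of dynamical systems by continuous time recurrent neural networks}, Neural Networks 6 (1993).
\bibitem{GP} L. Glass and J. S. Pasternack, \emph{Stable oscillations in mathematical models of biological control systems}, J. Math. Biol. 6 (1978).
\bibitem{LL} B. Laslier and J.-F. Laslier, \emph{Reinforcement learning from comparisons: three alternatives is enough, two is not}, arXiv:1301.5734.
\bibitem{McK} R. D. McKelvey, \emph{Intransitivities in multidimensional voting models and some implications for agenda control}, J. Econom. Theory 12 (1976).
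\bibitem{Plott} C. R. Plott, \emph{A notion of equilibrium and its possibility under majority rule}, Amer. Econ. Rev. 57 (1967).
\bibitem{Schofield} N. Schofield, \emph{Generic instability of majority rule}, Rev. Econ. Stud. 50 (1983).
\bibitem{Smale} S. Smale, \emph{On the differential equations of species in competition}, J. Math. Biol. 3 (1976).
\bibitem{SV} M. Suzuki and A. Vetta, \emph{How many Freemasons are there? The consensus voting mechanism in metric spaces}, arXiv:2005.12505.
\end{thebibliography}

\end{document}
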